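# Combining exchangeable p-values: a proof by one rotation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gasparin, Wang and Ramdas showed that exchangeable p-values can be merged by calibrating them and taking the best of all running averages. Their proof goes through the exchangeable Markov inequality, and hence through reverse martingales and optional stopping. We prove their theorem by rotating the vector once, writing down one inequality that holds at every sample point, and taking its expectation. There is no conditioning, stopping time, induction or splitting of the sample space. The same inequality gives the sequential and randomized versions of the theorem, the latter in a sharper form. It is a form of Lindley's queueing recursion, and the closest earlier argument is Garsia's proof of the maximal ergodic theorem.

**Contents.** 1 Introduction · 2 Problem setup and notation · 3 Results on merging p-values · 4 Summary · References · A Proofs of the results

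## 1 Introduction

When several p-values test the same hypothesis, one usually wants to report a single number. Under unknown dependence, the classical choices include multiples of an order statistic (Rüger, 1978) and of a mean (Rüschendorf, 1982; Vovk and Wang, 2020). Vovk et al. (2022) showed that the admissible homogeneous rules all arise by averaging calibrated p-values.

Repeated sample splitting produces exchangeable p-values, and for these more is possible. The main theorem of Gasparin, Wang and Ramdas (2024, Theorems 3.2 and 3.4), henceforth GWR, says that for every calibrator $f$ one may reject at level $\alpha$ as soon as *any* running average of $f(P_1/\alpha),\dots,f(P_K/\alpha)$ reaches 1. Inverting these tests gives a valid merged p-value. All of their deterministic rules for exchangeable p-values come from this theorem.

GWR deduce it from the exchangeable Markov inequality (Manole and Ramdas, 2023; Ramdas and Manole, 2023), which carries the difficulty. To prove that inequality, one builds the exchangeable filtration, shows that the running averages form a reverse martingale, reverses time, and applies optional stopping at the last crossing. The martingale language can be removed, but one must still partition the sample space by the last crossing time and use a different symmetry on each piece.

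Our proof replaces all of this by one observation. Let $T=\max_{k\le K}(X_1+\dots+X_k-k+1)$, and let $T'$ be the same quantity computed from $(X_2,\dots,X_K,X_1)$. Then

$$T\le X_1+(T'-1)_+ .$$

If $T$ and $T'$ have the same distribution, taking expectations gives $\mathbb E[\min(T,1)]\le \mathbb E[X_1]$. The rejection event is exactly $\{T\ge1\}$, so this bounds its probability.

The ingredients are classical. The recursion is that of Lindley (1952), and comparing its two sides under stationarity goes back to Loynes (1962). In queueing terms, a server cannot on average do more work than arrives. The resulting inequality also follows from the ballot theorem of Takács (1967, Theorem 1); see Konstantopoulos (1995) and Kallenberg (1999) for stationary versions. Block-covering proofs of the maximal ergodic theorem, such as that of Keane and Petersen (2006), offer another route to the nonrandomized bound.

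The closest argument is due to Garsia (1965), who applies the same recursion to what is here $(T-1)_+$. He restricts it to the event where this maximum is positive, integrates over that event, and then compares the restricted integrals with unrestricted ones. This bounds $\mathbb P(T>1)$, and a limit gives $\mathbb P(T\ge 1)$. For nonnegative variables, working with $T$ itself makes the restriction and the limit unnecessary. It also retains the region $0<T<1$, which is exactly what randomization needs.

The saving over the published proof is therefore large, while the saving over an adaptation of Garsia's proof is modest. We know of no earlier use of this recursion for merging p-values.

**Paper outline and peek at results.** Section 2 fixes notation and states two lemmas. Section 3 states the main theorem (Theorem 3.1), followed by the results on homogeneity, sequential merging and randomization. Section 4 concludes. The proofs are in Appendix A and invoke none of the cited results. Table 1 compares the available arguments.

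| Argument | Auxiliary objects | Steps |
|---|---|---|
| Reverse martingale (used by GWR) | filtration, stopping time | martingale property, time reversal, optional stopping |
| The same without martingales | last crossing time | split into $K$ events, symmetrize on each, sum |
| Ballot or covering arguments | periodic extension or blocks | prove a counting lemma, then average |
| Garsia's argument | a running maximum | restrict to an event, integrate, remove the restriction, take a limit |
| Lemma 2.2 | a running maximum | take the expectation of one inequality |

*Table 1: Ways to bound the probability that some running average reaches 1.*

## 2 Problem setup and notation

We work on an atomless probability space and write $x\wedge y=\min(x,y)$ and $x_+=\max(x,0)$. A *p-variable* is a nonnegative random variable $P$ with $\mathbb P(P\le t)\le t$ for all $t\in(0,1)$. A *calibrator* is a decreasing function $f:[0,\infty)\to[0,\infty]$ that vanishes on $(1,\infty)$ and satisfies $\int_0^1f(t)\,\mathrm dt\le1$. A p-variable is stochastically at least as large as a standard uniform variable, so for $\alpha\in(0,1)$,

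$$\mathbb E[f(P/\alpha)]\le\int_0^1f(t/\alpha)\,\mathrm dt=\alpha\int_0^1f(t)\,\mathrm dt\le\alpha. \tag{1}$$

An increasing Borel function $F:[0,\infty)^K\to[0,\infty)$ is a *p-merging function* if $F(\mathbf P)$ is a p-variable for every vector $\mathbf P$ of p-variables. It is an *ex-p-merging function* if this holds for every exchangeable such vector. GWR require the latter only for uniform marginals, which is a special case.

A random vector $(X_1,\dots,X_K)$ is *rotation invariant* if it has the same distribution as $(X_2,\dots,X_K,X_1)$. Every exchangeable vector is rotation invariant.

We call $F$ *homogeneous* if $F=1\wedge\widetilde F$, where $\widetilde F$ takes values in $[0,\infty]$ and $\widetilde F(\gamma\mathbf p)=\gamma\widetilde F(\mathbf p)$ for all $\gamma>0$. In particular, $F(\gamma\mathbf p)=\gamma F(\mathbf p)$ whenever $\gamma\in(0,1]$ and $F(\mathbf p)<1$. GWR leave this allowance for the cap at 1 implicit. It is necessary: "twice the average", capped at 1, takes the value 1 at both $(1,\dots,1)$ and $(1/2,\dots,1/2)$.

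A set $R\subseteq[0,\infty)^K$ is a *lower set* if decreasing any coordinate of a point of $R$ keeps it in $R$. For such a set, define

$$F_R(\mathbf p)=1\wedge\inf\{\alpha>0:\mathbf p/\alpha\in R\},\qquad \inf\varnothing=\infty .$$

The first lemma is the usual passage from tests to p-values.

**Lemma 2.1.** *If $R$ is a Borel lower set, then $F_R$ is increasing, Borel and homogeneous. If moreover $\mathbb P(\mathbf P/\alpha\in R)\le\alpha$ for all $\alpha\in(0,1)$, then $F_R(\mathbf P)$ is a p-variable.*

The second lemma is the only place where the dependence assumption enters the main theorem.

**Lemma 2.2.** *Let $(X_1,\dots,X_K)$ be nonnegative, integrable and rotation invariant. Put*

$$S_k=X_1+\dots+X_k,\qquad T=\max_{1\le k\le K}(S_k-k+1).$$

*Then $\mathbb E[T\wedge1]\le\mathbb E[X_1]$.*

## 3 Results on merging p-values

### 3.1 Exchangeable p-values

For a calibrator $f$, GWR's merging function is

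$$F(\mathbf p)=\inf\left\{\alpha\in(0,1):\ \frac1k\sum_{i=1}^kf\Big(\frac{p_i}{\alpha}\Big)\ge1\text{ for some }k\le K\right\}, \tag{2}$$

with $F(\mathbf p)=1$ if the set is empty. Keeping only $k=K$ gives the rule for arbitrary dependence, so $F$ is never larger than that rule.

**Theorem 3.1** (GWR, Theorems 3.2 and 3.4). *Let $f$ be a calibrator and let $\mathbf P$ be an exchangeable, or merely rotation invariant, vector of p-variables. For every $\alpha\in(0,1)$,*

$$\mathbb P\left(\exists k\le K:\ \frac1k\sum_{i=1}^kf\Big(\frac{P_i}{\alpha}\Big)\ge1\right)\le\alpha\qquad\text{and}\qquad\mathbb P(F(\mathbf P)\le\alpha)\le\alpha .$$

*The function $F$ in (2) is a homogeneous ex-p-merging function.*

### 3.2 Homogeneity of p-merging functions

GWR justify their focus on homogeneous rules by the next result, which is independent of Theorem 3.1. Their proof uses both directions of an auxiliary equivalence (their Lemma A.1). We keep their idea of conditioning and rescaling, but carry it out in a single step.

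**Theorem 3.2** (GWR, Theorem 3.8). *Let $H$ be a p-merging function and $\alpha\in(0,1)$. There is a homogeneous p-merging function $H^*$ such that $H(\mathbf p)\le\alpha$ implies $H^*(\mathbf p)\le\alpha$.*

### 3.3 Streams of p-values

Fix $f$, and write $F_K$ for the function (2) with $K$ arguments.

**Theorem 3.3** (GWR, Theorem 3.10). *If $P_1,P_2,\dots$ is an exchangeable sequence of p-variables and $\alpha\in(0,1)$, then*

$$\mathbb P\big(\exists K\ge1:\ F_K(P_1,\dots,P_K)\le\alpha\big)\le\alpha .$$

**Remark 3.4.** The pointwise inequality in the proof of Lemma 2.2 does not use the last coordinate of the rotated vector. That vector may therefore be replaced by $(X_2,\dots,X_{K+1})$. Hence Theorems 3.1 and 3.3 also hold for stationary sequences of p-variables.

### 3.4 Randomized p-merging functions

Let $U$ be uniform on $[0,1]$ and independent of all other variables. For any nonnegative $T$ we have $\mathbb P(T\ge U)=\mathbb E[T\wedge1]$, so Lemma 2.2 is already a statement about a randomized test.

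**Theorem 3.5.** *Let $\mathbf P$ be a vector of p-variables and $\alpha\in(0,1)$.*

*(a) For calibrators $f_1,\dots,f_K$ and nonnegative weights $\lambda_k$ summing to 1,*

$$\mathbb P\left(\sum_{k=1}^K\lambda_kf_k(P_k/\alpha)\ge U\right)\le\alpha .$$

*(b) If $\mathbf P$ is rotation invariant and $f$ is a calibrator, then*

$$\mathbb P\left(\exists k\le K:\ \sum_{i=1}^kf(P_i/\alpha)\ge k-1+U\right)\le\alpha .$$

*In both cases, the infimum of the levels at which the test rejects, capped at 1, is a p-variable.*

Part (a) is the bound in GWR's Theorem 3.11, and its proof is essentially theirs. Part (b) strengthens their Theorem B.1, which uses the threshold $k-1+U$ only for $k=1$ and the threshold $k$ for all $k\ge2$.

The rejection probability in (b) can be computed exactly. The following identity is a form of Takács's ballot theorem.

**Proposition 3.6.** *If $(X_1,\dots,X_K)$ is rotation invariant with values in $[0,\infty]^K$, then $\mathbb E[T\wedge1]=\mathbb E[(S_K/K)\wedge1]$.*

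Thus, under any exchangeable distribution, null or alternative, test (b) rejects exactly as often as test (a) with $f_k=f$ and equal weights.

### 3.5 Instantiating the results

Let $A_k$ and $G_k$ be the arithmetic and geometric means of $P_1,\dots,P_k$. Apply Theorem 3.5(b) with $f(p)=(2-2p)_+$ or $f(p)=(-\log p)_+$. Dropping the positive parts can only shrink the rejection event. Solving for $\alpha$ then shows that, for exchangeable $\mathbf P$, both

$$\min_{k\le K}\frac{2k}{k+1-U}\,A_k\qquad\text{and}\qquad\min_{k\le K}e^{1-(1-U)/k}\,G_k$$

are p-variables. Replacing $U$ by 1 recovers GWR's rules $2\min_kA_k$ and $e\min_kG_k$.

The gain over their Theorem B.1 can be strict. For $f(p)=(2-2p)_+$, $\mathbf p=(0.03,0.01)$ and $U=1/2$, their rule returns $0.04$ and the first rule above returns $0.032$.

## 4 Summary

The validity of GWR's exchangeable merging rules follows from the expectation of one pointwise inequality, and only invariance under a single rotation is needed. The same inequality covers streams of p-values and randomization. It also shows that their combined exchangeable and randomized rule can be improved. We do not address whether the deterministic rules (2) are admissible.

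## A Proofs of the results

The first three proofs below form the complete proof of the main theorem.

### A.1 Proofs of Section 2

**Proof of Lemma 2.1.** Multiplying $\mathbf p$ by $\gamma>0$ multiplies the infimum by $\gamma$, so $F_R$ is homogeneous. Since $R$ is a lower set, $F_R$ is increasing, and $\mathbf p/\beta\in R$ whenever $F_R(\mathbf p)<\beta<1$. For $t\le1$, the set $\{F_R<t\}$ is therefore the union of the Borel sets $\beta R$ over rational $\beta\in(0,t)$, so $F_R$ is Borel. Finally, for $0<\alpha<\beta<1$,

$$\mathbb P(F_R(\mathbf P)\le\alpha)\le\mathbb P(\mathbf P/\beta\in R)\le\beta,$$

and we let $\beta\downarrow\alpha$. ∎

**Proof of Lemma 2.2.** Let $T'$ be the maximum $T$ computed from $(X_2,\dots,X_K,X_1)$. The first term of $T$ is $X_1$. For $k\ge2$, the $k$-th term of $T$ is $X_1-1$ plus the $(k-1)$-th term of $T'$. Hence

$$T\le X_1+(T'-1)_+ . \tag{3}$$

The variables $T$ and $T'$ have the same distribution, and they are integrable because $0\le T\le S_K$. Since $t\wedge1=t-(t-1)_+$,

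$$\mathbb E[T\wedge1]=\mathbb E[T]-\mathbb E[(T'-1)_+]\le\mathbb E[X_1].\qquad∎$$

### A.2 Proofs of Section 3

**Proof of Theorem 3.1.** Put $X_i=f(P_i/\alpha)$. These variables are nonnegative, rotation invariant and, by (1), integrable. Some running average reaches 1 exactly when $T\ge1$. By Lemma 2.2 and (1),

$$\mathbb P(T\ge1)\le\mathbb E[T\wedge1]\le\mathbb E[X_1]\le\alpha .$$

The remaining claims follow from Lemma 2.1, because $F=F_R$ for the Borel lower set $R=\{\mathbf p:\sum_{i\le k}f(p_i)\ge k\text{ for some }k\le K\}$. ∎

**Proof of Theorem 3.2.** Take $H^*=F_R$ for the Borel lower set $R=\{\mathbf p:H(\alpha\mathbf p)\le\alpha\}$. If $H(\mathbf p)\le\alpha$, then $\mathbf p/\alpha\in R$, so $H^*(\mathbf p)\le\alpha$. By Lemma 2.1, it remains to show that $B=\{\mathbf P/\beta\in R\}$ has probability at most $\beta$, for every vector $\mathbf P$ of p-variables and every $\beta\in(0,1)$.

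Suppose that $b=\mathbb P(B)>\beta$, and put $\delta=1\wedge(\alpha b/\beta)$, so that $\delta>\alpha$. Let $\mathbf Q$ be drawn with probability $\delta$ from the law of $\alpha\mathbf P/\beta$ given $B$, and let it equal $(1,\dots,1)$ otherwise. For $t\in(0,1)$,

$$\mathbb P(Q_k\le t)=\delta\,\mathbb P(P_k\le\beta t/\alpha\mid B)\le\frac{\delta\beta t}{\alpha b}\le t .$$

So $\mathbf Q$ is a vector of p-variables. But $\mathbb P(H(\mathbf Q)\le\alpha)\ge\delta>\alpha$, contradicting the validity of $H$. ∎

**Proof of Theorem 3.3.** By (2), the events $\{F_K(P_1,\dots,P_K)\le\alpha\}$ increase with $K$. Each has probability at most $\alpha$ by Theorem 3.1, and hence so does their union. ∎

**Proof of Theorem 3.5.** For (b), put $X_i=f(P_i/\alpha)$. The event is $\{T\ge U\}$, whose probability is $\mathbb E[T\wedge1]\le\mathbb E[X_1]\le\alpha$ by Lemma 2.2 and (1). For (a), argue in the same way with the single variable $X_1=\sum_k\lambda_kf_k(P_k/\alpha)$, for which $T=X_1$.

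In both cases the rejection events increase with the level. If the infimum is at most $\alpha$, the test therefore rejects at every level $\beta\in(\alpha,1)$, which has probability at most $\beta$. Let $\beta\downarrow\alpha$. ∎

**Proof of Proposition 3.6.** Let $B=\{S_K\le K\}$. Outside $B$, both $T\wedge1$ and $(S_K/K)\wedge1$ equal 1. On $B$, all variables are bounded, and the last term of $T'$ is $S_K-K+1\le1$. That term does not affect $(T'-1)_+$, so (3) is an equality on $B$. Rotation leaves $B$ unchanged, and hence

$$\mathbb E[(T\wedge1)\mathbf 1_B]=\mathbb E[T\mathbf 1_B]-\mathbb E[(T'-1)_+\mathbf 1_B]=\mathbb E[X_1\mathbf 1_B]=\mathbb E[(S_K/K)\mathbf 1_B].$$

Adding $\mathbb P(B^c)$ to both sides completes the proof. ∎
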